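\documentclass[11pt,oneside]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{thmtools,thm-restate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{problem}[thm]{Problem}
\newcommand{\Prob}{\mathbb{P}}

\title{A short proof that path-pairable planar graphs\\ have linear maximum degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is called \emph{path-pairable} if, however its vertices are split into pairs, the pairs can be joined by edge-disjoint paths. Gir\~ao, M\'esz\'aros, Popielarz and Snyder proved that a path-pairable planar graph on $n$ vertices has maximum degree at least $10^{-10^{10}}n$. We give a self-contained proof, about a page long, which yields the bound $n/2100$. The same argument gives a linear bound for graphs with any fixed excluded minor.
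\end{abstract}

\section{Introduction}

This note concerns \emph{path-pairability}, a property introduced by Csaba, Faudree, Gy\'arf\'as, Lehel and Schelp~\cite{CS} in the study of communication networks. Let $G$ be a simple graph on an even number $n\ge 2$ of vertices. A \emph{pairing} is a partition of $V(G)$ into two-element sets, and $G$ is \emph{path-pairable} if the $n/2$ pairs of every pairing can be joined by edge-disjoint paths. Faudree~\cite{F} showed that such a graph has maximum degree $\Omega(\log n/\log\log n)$, while Gy\H{o}ri, Mezei and M\'esz\'aros~\cite{GMM} found examples with maximum degree $O(\log n)$.

Planar graphs behave very differently. Write $\Delta^p_{\min}(n)$ for the least maximum degree of a path-pairable planar graph on $n$ vertices. Gir\~ao, M\'esz\'aros, Popielarz and Snyder~\cite{GMPS} proved that
\[
10^{-10^{10}}n\le \Delta^p_{\min}(n)\le \frac23 n,
\]
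where the upper bound comes from a construction with $n$ divisible by $6$. The lower bound is their main theorem. To prove it they divide the vertices according to degree, modify this partition in several stages, discard four types of exceptional edges, and apply a Ramsey-type lemma to an auxiliary multigraph.

A linear lower bound can also be deduced from edge separator theorems. A path-pairable graph satisfies the \emph{cut-condition}: at least $|X|$ edges leave each set $X$ of at most $n/2$ vertices. On the other hand, Diks, Djidjev, S\'ykora and Vr\v{t}o~\cite{DDSV} showed that a planar graph of maximum degree $\Delta$ has a balanced cut with $O(\sqrt{\Delta n})$ edges, and Joret, Lochet and Seweryn~\cite{JLS} extended this to graphs with a fixed excluded minor. Together these facts give $\Delta=\Omega(n)$, but all the work then lies in the separator theorem.

Our purpose is to give a short direct proof of the theorem of~\cite{GMPS}, with a better constant.

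\begin{restatable}{thm}{thmMain}\label{thm:main}
Every path-pairable planar graph $G$ on $n$ vertices satisfies $\Delta(G)\ge n/2100$.
\end{restatable}

The only facts we quote are that a planar graph on $n$ vertices has fewer than $3n$ edges and has no $K_5$ minor.

The method is borrowed from work on congestion. The idea of routing a complete graph through a given graph and counting the intersections goes back to Leighton~\cite{Leighton}. Biswal, Lee and Rao~\cite{BLR} proved that such a routing must have large vertex congestion if the graph excludes a minor. The closest arguments to ours are those of Korhonen and Lokshtanov~\cite{KL}, Bonnet, Korhonen, Le, Li and Masa\v{r}\'ik~\cite{BKLLM}, and Le~\cite{Le}, who find a minor by placing the vertices of a subdivided graph at random. What we add is the observation that path-pairability supplies a suitable routing for free, together with a pared-down form of the remaining steps. No separators, flow duality or crossing numbers are needed.

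\subsection{Organization}
Section~\ref{sec:proof} contains the whole proof of Theorem~\ref{thm:main}. In Section~\ref{sec:final} we extend it to graphs with an excluded minor and show how a classical topological result improves the constant.

\subsection{Notation}
We write $d(v)$ for the degree of a vertex $v$, $e(G)$ for the number of edges of $G$, and $[t]$ for $\{1,\dots,t\}$. An $x-y$ path starts at $x$ and ends at $y$; it is a single vertex if $x=y$. Two subgraphs \emph{meet} if they have a common vertex, and are \emph{disjoint} otherwise. A graph has a \emph{$K_t$ minor} if it contains $t$ pairwise disjoint connected subgraphs, every two of which are joined by an edge.

\section{The Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We need two short lemmas, neither of which involves planarity. The first joins all pairs of vertices at once without using any vertex too often.

\begin{lem}\label{lem:paths}
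Let $G$ be a path-pairable graph on $n$ vertices. One can choose an $x-y$ path $P(x,y)$ for each of the $n^2$ ordered pairs $(x,y)\in V(G)^2$ so that every vertex $v$ lies on $P(x,y)$ for at most $n(d(v)+1)$ of these pairs.
\end{lem}

\begin{proof}
As $n$ is even, the two-element subsets of $V(G)$ can be partitioned into $n-1$ pairings. (This is the round-robin schedule: identify $V(G)$ with $\mathbb{Z}_{n-1}\cup\{\infty\}$, and for each $s\in\mathbb{Z}_{n-1}$ take $\{s,\infty\}$ and all pairs $\{s-i,s+i\}$ with $i\ne0$.) For each of these pairings, fix edge-disjoint paths joining its pairs. For $x\neq y$ let $P(x,y)$ be the path fixed for $\{x,y\}$, traversed from $x$, and let $P(x,x)$ be the single vertex $x$.

Among the paths of one pairing, exactly one has $v$ as an endpoint, and any other that contains $v$ uses two edges at $v$. Hence at most $(d(v)+1)/2$ of them contain $v$. Each path serves two ordered pairs, so, including $(v,v)$, the number of pairs $(x,y)$ with $v\in P(x,y)$ is at most $(n-1)(d(v)+1)+1\le n(d(v)+1)$.
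\end{proof}

The second lemma says that a once-subdivided $K_t$ still yields a $K_t$ minor when the paths representing adjacent edges are allowed to meet. It is a weak form of \cite[Lemma~3.2]{BLR}, and this form can be proved in a few lines.

\begin{lem}\label{lem:minor}
Let $t\ge3$. For distinct $i,j\in[t]$, let $x_i$ and $y_{ij}=y_{ji}$ be vertices of a graph $G$, with repetitions allowed, and let $P_{ij}$ be an $x_i-y_{ij}$ path. Suppose that $P_{ij}$ and $P_{k\ell}$ are disjoint whenever
\begin{equation}\label{eq:star}
i\ne k\quad\text{and}\quad\{i,j\}\ne\{k,\ell\}.
\end{equation}
Then $G$ has a $K_t$ minor.
\end{lem}

\begin{proof}
Let $i<j$. The last vertex $y_{ij}$ of $P_{ij}$ lies on $P_{ji}$. Its first vertex $x_i$ does not, since for any third index $k$ the path $P_{ik}$ contains $x_i$ and is disjoint from $P_{ji}$. Let $Q_{ij}$ be the part of $P_{ij}$ strictly before its first vertex on $P_{ji}$, and let $Q_{ji}=P_{ji}$. Then $Q_{ij}$ and $Q_{ji}$ are disjoint and are joined by an edge.

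For each $i\in[t]$ put $B_i=\bigcup_{j\ne i}Q_{ij}$. This subgraph is connected, because each $Q_{ij}$ contains $x_i$. If $i\ne k$ then $Q_{ij}$ and $Q_{k\ell}$ are disjoint, by construction when $\{i,j\}=\{k,\ell\}$ and by hypothesis otherwise. Thus $B_1,\dots,B_t$ are pairwise disjoint, and every two of them are joined by an edge.
\end{proof}

It remains to combine the lemmas. We shall pick the vertices in Lemma~\ref{lem:minor} at random and join them by the paths of Lemma~\ref{lem:paths}. If all degrees are small then two independent random paths rarely meet, and a $K_5$ minor appears. Here is the statement once more.

\thmMain*

\begin{proof}
Let $\Delta=\Delta(G)$ and note that $\Delta\ge1$. Take the paths $P(x,y)$ given by Lemma~\ref{lem:paths}. Choose fifteen vertices $x_i$ ($i\in[5]$) and $y_{ij}=y_{ji}$ ($1\le i<j\le5$) independently and uniformly from $V(G)$, and put $P_{ij}=P(x_i,y_{ij})$ for all distinct $i,j\in[5]$. By Lemma~\ref{lem:paths}, every vertex $v$ satisfies $\Prob(v\in P_{ij})\le (d(v)+1)/n$.

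If \eqref{eq:star} holds then $x_i,y_{ij},x_k,y_{k\ell}$ are four different random variables among the fifteen, so $P_{ij}$ and $P_{k\ell}$ are independent. Therefore
\begin{equation}\label{eq:meet}
\Prob(P_{ij}\text{ meets }P_{k\ell})\le\sum_{v\in V(G)}\left(\frac{d(v)+1}{n}\right)^2\le\frac{2\Delta\,(2e(G)+n)}{n^2},
\end{equation}
which is at most $14\Delta/n$ since $e(G)<3n$.

There are $\binom52(4^2-1)=150$ unordered pairs $\{(i,j),(k,\ell)\}$ satisfying \eqref{eq:star}. As $G$ has no $K_5$ minor, Lemma~\ref{lem:minor} shows that, in every outcome, $P_{ij}$ meets $P_{k\ell}$ for at least one of them. The union bound gives $1\le150\cdot14\Delta/n$, that is, $\Delta\ge n/2100$.
\end{proof}

\section{Final Remarks and Open Problems}\label{sec:final}

Gir\~ao, M\'esz\'aros, Popielarz and Snyder conjectured that a linear bound holds whenever a $K_t$ minor is excluded (Conjecture~4.1 in the arXiv version of~\cite{GMPS}). As explained in the Introduction, this can be deduced from~\cite{JLS}. The proof above gives it directly. We use Mader's theorem~\cite{Mader} that for every $t$ there is a constant $a_t$ such that each $n$-vertex graph with no $K_t$ minor has at most $a_tn$ edges.

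\begin{thm}\label{thm:minor}
Let $t\ge3$. Every path-pairable graph $G$ on $n$ vertices with no $K_t$ minor satisfies
\[
\Delta(G)\ge\frac{n}{(2a_t+1)t^4}.
\]
\end{thm}

\begin{proof}
Repeat the proof of Theorem~\ref{thm:main} with $t$ in place of $5$. The right-hand side of \eqref{eq:meet} is at most $2(2a_t+1)\Delta/n$, and the union bound is taken over $\binom t2((t-1)^2-1)<t^4/2$ pairs.
\end{proof}

The graphs embeddable in a fixed surface exclude some complete minor. Hence Theorem~\ref{thm:minor} also covers the extension to surfaces given in the journal version of~\cite{GMPS}.

In the planar case one obtains a better constant by replacing Lemma~\ref{lem:minor} with the van Kampen--Flores theorem (see \cite[Section~5.1]{Mat}): under any continuous map of $K_5$ to the plane, some two edges with no common endpoint have intersecting images. Embed $G$ in the plane, choose $x_1,\dots,x_5$ independently and uniformly from $V(G)$, and map the edge $ij$ of $K_5$ along $P(x_i,x_j)$. In every outcome, one of the $15$ pairs of disjoint edges of $K_5$ gives two paths that meet. The first inequality in \eqref{eq:meet} applies to each of these pairs, so
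\[
\sum_{v\in V(G)}(d(v)+1)^2\ge\frac{n^2}{15}.
\]
Let $S$ be the set of vertices of degree greater than $\sqrt n$, so that $|S|<6\sqrt n$. By planarity, at most $2n$ edges leave $S$ and at most $3|S|$ edges lie inside it, whence $\sum_{v\in S}(d(v)+1)\le2n+42\sqrt n$. The vertices outside $S$ contribute at most $7n(\sqrt n+1)$ to the displayed sum. Thus
\[
\frac{n^2}{15}\le(\Delta(G)+1)(2n+42\sqrt n)+7n(\sqrt n+1),
\]
and so $\Delta^p_{\min}(n)\ge n/30-O(\sqrt n)$.

This is asymptotically within a factor of $20$ of the construction in~\cite{GMPS}. The problem of determining $\Delta^p_{\min}(n)$, raised in that paper, is not settled here even in the following approximate form.

\begin{problem}
Does $\Delta^p_{\min}(n)/n$ converge as $n\to\infty$ through the even integers, and if so, to what limit?
\end{problem}

\end{document}
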